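\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\rule{1ex}{1ex}$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WF}{\mathrm{WF}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Closed surfaces with fibrewise holomorphic first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This paper determines the closed oriented surfaces on which a geodesic
  flow can have a non-constant, fibrewise holomorphic first integral of
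  class $C^1$. We prove, with no assumption on the curvature or on the
  dynamics, that only the torus can. Hence every holomorphic function on
  the transport twistor space of a closed surface of genus $\ge 2$ is
  constant if it is smooth up to the boundary, and a smooth reversible
  invariant measure is determined by its projection to such a surface. We
  also prove that on a closed surface with conjugate points the
  equidistribution of almost every geodesic in the surface forces
  ergodicity of the geodesic flow, up to time reversal. In addition, we
  construct an infinite dimensional space of smooth fibrewise holomorphic
  first integrals on every Liouville torus.
\end{abstract}

\section{Introduction}

A first integral of the geodesic flow of an oriented Riemannian surface is
called fibrewise holomorphic if its restriction to each unit tangent circle
extends holomorphically to the disc. J. Bohr and G. P. Paternain identified
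the smooth integrals of this kind with the functions on the transport
twistor space $Z$ that are holomorphic and smooth up to the boundary
(cf.~\cite{BP}, Proposition 4.4). For closed surfaces the algebra
$\mathcal A(Z)$ of these functions, together with its distributional
counterpart, was studied by J. Bohr, T. Lefeuvre and G. P. Paternain in
\cite{BLP}. This algebra is non-trivial for flat tori. It reduces to the
constants on the sphere, which has no holomorphic differentials, and for
flows with a dense orbit. In genus $\ge 2$, real analytic metrics have no
non-constant real analytic first integrals at all (cf.~V. V. Kozlov,
\cite{Koz}). Recently X. Han \cite{Han} showed that ergodicity forces even
the bounded holomorphic functions on $Z$ to be constant, and used this to
study invariant measures with uniform projection to the surface. The same
link is used in the proofs of the smooth closing lemma for geodesic flows
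in \cite{Cl1}, \cite{Cl2}. However, a smooth metric on a surface of any
genus may have many smooth first integrals: it is enough that it contains a
convex bulge of revolution. For such metrics neither analyticity nor
ergodicity is available, and as far as we know the following question has
remained open: {\em Can a closed surface of genus at least two carry a
non-constant smooth fibrewise holomorphic first integral?}
\\[1ex]\indent
We answer this question in the negative for every smooth metric, and for
integrals of class $C^1$. The proof examines the set where the modulus of
the integral is largest. Near this set the vertical derivative of the
integral gives two bounded Jacobi fields along each geodesic, one of them
bounded away from zero. Their Wronskian must vanish, and this produces an
invariant torus which covers the surface. It follows that on every closed
surface of non-zero Euler characteristic a first integral of class $C^2$ is
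determined by its Fourier modes of degree $0$ and $\pm1$. For positively
curved spheres this is due to L. Flaminio \cite{Fla}, who proved it for
invariant distributions. We then turn to invariant sets. On a flat torus
almost every geodesic is equidistributed in the surface, although the
geodesic flow is not ergodic, even up to time reversal. We prove that this
can happen only for surfaces without conjugate points and with zero metric
entropy. This part uses a wave front set argument from \cite{BLP} and a
positivity argument close to the one in \cite{Cl1}, where a first integral
with non-vanishing vertical derivative is obtained from a measure with
uniform projection.
\\[1ex]\indent
In addition, we show that the torus is a true exception, and not only when
it is flat: the algebra $\mathcal A(Z)$ is infinite dimensional for every
Liouville metric. We do not decide whether the main theorem extends to
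first integrals that are merely bounded.

\section{Preliminaries}

\subsubsection*{Geodesic flow and Jacobi equation}

Let $M$ be a closed connected surface with a $C^\infty$ Riemannian metric
of Gaussian curvature $K$. We assume that $M$ is oriented unless the
contrary is stated. Let $\pi\colon SM\to M$ be the unit tangent bundle and
$m$ the Liouville probability measure on $SM$. We denote by $\varphi_t$ the
geodesic flow, by $R_\theta$ the rotation of the fibres by the angle
$\theta$, and by $X$ and $V$ their generators. Together with $H=[V,X]$ they
form a frame on $SM$, and
\begin{equation}\label{structure}
  [X,V]=-H,\qquad [X,H]=KV,\qquad [V,H]=-X .
\end{equation}
A \emph{first integral} is a complex function $u\in L^2(SM)$ with
$u\circ\varphi_t=u$ almost everywhere for each $t$; equivalently, $Xu=0$ in
the sense of distributions. A measurable set is called \emph{invariant} if
its indicator function is a first integral. A function, set or measure is
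called \emph{reversible} if it is preserved by the map $v\mapsto -v$.

The \emph{Jacobi equation} along the geodesic with initial velocity $v$ is
\begin{equation}\label{jacobi}
  j''(t)+K(\pi\varphi_tv)\,j(t)=0 .
\end{equation}
If this geodesic has a pair of conjugate points, then every non-zero real
solution of (\ref{jacobi}) changes sign, by Sturm's separation theorem.

\begin{lemma}\label{covector}
  Let $\xi\in T_v^*SM$ satisfy $\xi(X)=0$, and put
  $\xi_t=\xi\circ d\varphi_{-t}\in T^*_{\varphi_tv}SM$. Then
  $j(t)=\xi_t(V)$ solves \emph{(\ref{jacobi})}, and $j\equiv0$ only if
  $\xi=0$. In particular, if $u$ is a first integral of class $C^1$ near
  the orbit of $v$, then $t\mapsto Vu(\varphi_tv)$ solves
  \emph{(\ref{jacobi})}.
\end{lemma}
\begin{proof}
  For any smooth vector field $Y$ we have
  $\frac{d}{dt}\xi_t(Y)=\xi_t([X,Y])$. Hence (\ref{structure}) gives
  $j'=-\xi_t(H)$ and $j''=-Kj$. If $j\equiv 0$, then $\xi$ annihilates $X$,
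  $V$ and $H$. For the last assertion take $\xi=du_v$, so that
  $\xi_t=du_{\varphi_tv}$.
\end{proof}

\subsubsection*{Fourier modes}

Any $u\in L^2(SM)$ is the sum of its \emph{Fourier modes}
\[
  u_k(v)=\frac1{2\pi}\int_0^{2\pi}u(R_\theta v)\,e^{-ik\theta}\,d\theta,
  \qquad k\in\Z .
\]
The mode $u_0$ is the fibre average of $u$, and we regard it as a function
on $M$. The odd modes of a reversible function vanish. Following
V. Guillemin and D. Kazhdan \cite{GK} we write $X=\eta_++\eta_-$, where
$\eta_\pm=\frac12(X\mp iH)$. Since $[V,\eta_\pm]=\pm i\eta_\pm$, the
equation $Xu=0$ is equivalent to the system
\begin{equation}\label{modes}
  \eta_+u_{k-1}+\eta_-u_{k+1}=0,\qquad k\in\Z .
\end{equation}
For a function $f$ on $M$ we have
$2\eta_-f(v)=df(v)+i\,df(R_{\pi/2}v)$, so $\eta_-f=0$ is the
Cauchy--Riemann equation. As $M$ is closed and connected, its only
solutions are the constants.

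\begin{lemma}\label{truncation}
  Let $u$ be a first integral such that $u_0$ is constant and $u_1=0$. Then
  $u^+=\sum_{k\ge2}u_k$ is a first integral. If $u$ is of class $C^2$, then
  $u^+$ is of class $C^1$.
\end{lemma}
\begin{proof}
  The equations (\ref{modes}) for $u^+$ are trivial for $k\le0$ and
  coincide with those for $u$ for $k\ge3$. For $k=1,2$ they read
  $\eta_-u_2=0$ and $\eta_-u_3=0$. These hold because
  $\eta_-u_2=-\eta_+u_0$ and $\eta_-u_3=-\eta_+u_1$.

  Let $u$ be of class $C^2$, and use local coordinates $(x,\theta)$ given
  by an orthonormal frame. The Fourier coefficients $d_k(x)$ of $u$, or of
  any first partial derivative of $u$, satisfy $\sum k^2|d_k(x)|^2\le C$
  locally uniformly in $x$. By the Cauchy--Schwarz inequality
  $\sum_{k>N}|d_k(x)|\le (C/N)^{1/2}$. Hence the series defining $u^+$
  converges in $C^1$.
\end{proof}

\section{Complex first integrals and invariant tori}

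The result of this section concerns arbitrary complex first integrals and
does not involve holomorphy.

\begin{theorem}\label{tori}
  Let $h\not\equiv0$ be a first integral of class $C^1$. Assume that
  $Vh\ne0$ at every point where $|h|$ attains its maximum. Then $M$ is a
  torus, and a non-empty open subset of $SM$ is foliated by invariant $C^1$
  tori, each of which is a covering space of $M$ under $\pi$.
\end{theorem}
\begin{proof}
  After multiplying $h$ by a constant we may assume that $\max|h|=1$ and
  that $h(v_0)=1$ for some $v_0\in SM$. Put $A=\{|h|=1\}$. On the set
  $\{h\neq0\}$ the functions
  \[
    \rho=\log|h|\in\R,\qquad \psi=\arg h\in\R/2\pi\Z
  \]
  are of class $C^1$ and are constant along orbits. On $A$ we have
  $d\rho=0$, hence $Vh=ih\,V\psi$ and $V\psi\ne0$. The compact sets
  $\{|h|\ge1-\varepsilon\}$ decrease to $A$ as $\varepsilon\to0$.
  Therefore there exist $\varepsilon\in(0,1)$ and $\delta,C>0$ such that
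  \begin{equation}\label{bounds}
    \delta\le|V\psi|\le C,\qquad |V\rho|\le C
    \qquad\text{on}\quad U=\{|h|>1-\varepsilon\}.
  \end{equation}
  The set $U$ is open and invariant, so these bounds hold along entire
  orbits.

  \begin{lemma}\label{rank}
    At every point of $U$ the covector $d\rho$ is a multiple of $d\psi$.
  \end{lemma}
  \begin{proof}
    Let $v\in U$. By Lemma \ref{covector} the functions
    $a(t)=V\psi(\varphi_tv)$ and $b(t)=V\rho(\varphi_tv)$ solve
    (\ref{jacobi}). Their Wronskian $W=ab'-a'b$ is constant, and
    \[
      \Big(\frac ba\Big)'=\frac W{a^2}.
    \]
    If $W\ne0$, then by (\ref{bounds}) this derivative has a fixed sign and
    absolute value at least $|W|/C^2$. This is impossible, because
    $|b/a|\le C/\delta$ on the whole real line. Hence $b=\kappa a$ for some
    $\kappa\in\R$. The covector $\xi=d\rho_v-\kappa\,d\psi_v$ annihilates
    $X$ and satisfies $\xi_t(V)\equiv0$, so it vanishes by Lemma
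    \ref{covector}.
  \end{proof}

  Since $V\psi\ne0$ on $U$, the set $P=\{v\in U;\ \psi(v)=0\}$ is an
  embedded $C^1$ surface transverse to the fibres of $\pi$. Let $S$ be the
  connected component of $P$ containing $v_0$.

  \begin{lemma}\label{compact}
    The surface $S$ is compact and invariant.
  \end{lemma}
  \begin{proof}
    By Lemma \ref{rank} the differential of $\rho|_P$ vanishes. Hence
    $\rho=\rho(v_0)=0$ on $S$, that is, $S\subset A$. The set $S$ is closed
    in $P$ and $P$ is closed in $U$. Thus $S$ is a closed subset of the
    compact set $A\subset U$. An orbit through a point of $S$ is connected
    and lies in $P$, so it lies in $S$.
  \end{proof}

  \begin{lemma}\label{cover}
    The map $\pi|_S\colon S\to M$ is a finite covering, and both $S$ and
    $M$ are tori.
  \end{lemma}
  \begin{proof}
    By transversality $\pi|_S$ is a local diffeomorphism. As $S$ is compact
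    and $M$ is connected, it is a covering of some finite degree $d\ge1$.
    The vector field $X$ is tangent to $S$ and has no zeros, hence
    $d\cdot\chi(M)=\chi(S)=0$. Both surfaces are orientable.
  \end{proof}

  Finally, for small $\tau>0$ the map $(v,\theta)\mapsto R_\theta v$ is a
  $C^1$ diffeomorphism of $S\times(-\tau,\tau)$ onto a neighbourhood of $S$
  in $U$. On this neighbourhood $\psi$ has a real branch which vanishes for
  $\theta=0$ and has non-zero derivative in $\theta$. By the implicit
  function theorem, for small $|s|$ its level set $\{\psi=s\}$ is a graph
  over $S$. This graph is compact, and it is open in the level set of
  $\psi$ in $U$. Hence it is a connected component of that level set, and
  so it is invariant. These graphs foliate a neighbourhood of $S$ and are
  transverse to the fibres. Together with Lemma \ref{cover} this proves
  Theorem \ref{tori}.
\end{proof}

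\section{Fibrewise holomorphic first integrals}

\begin{definition}
  A function $h\in L^2(SM)$ is called \emph{fibrewise holomorphic} if
  $h_k=0$ for all $k<0$. Its \emph{holomorphic extension} at $v\in SM$ is
  the function
  \[
    f_v(\zeta)=\sum_{k\ge0}h_k(v)\,\zeta^k,\qquad |\zeta|<1 .
  \]
\end{definition}
The function $f_v$ is the Poisson integral of
$\theta\mapsto h(R_\theta v)$. It is defined on almost every fibre, and on
every fibre if $h$ is continuous.

\begin{proposition}\label{schwarz}
  Let $h$ be a fibrewise holomorphic first integral of class $C^1$. Then
  $h_0$ is constant. If $h_0=0$, then $|Vh(v)|\ge|h(v)|$ at every point $v$
  where $|h|$ attains its maximum.
\end{proposition}
\begin{proof}
  Equation (\ref{modes}) for $k=-1$ gives $\eta_-h_0=0$, so $h_0$ is
  constant. Assume that $h_0=0$, let $v$ be a maximum point of $|h|$, and
  put $f=f_v$. The function $i\zeta f'(\zeta)$ is the Poisson integral of
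  the continuous function $\theta\mapsto Vh(R_\theta v)$. Hence $f$ and
  $f'$ extend continuously to the closed disc, with $f(1)=h(v)$ and
  $if'(1)=Vh(v)$. Since $f(0)=0$ and $|f|\le|h(v)|$, the Schwarz lemma
  gives $|f(r)|\le r|h(v)|$ for $0<r<1$. Therefore
  \[
    |Vh(v)|=\lim_{r\to1}\frac{|f(1)-f(r)|}{1-r}\ge|h(v)| .
  \]
\end{proof}

\begin{theorem}\label{main}
  If a closed oriented Riemannian surface $M$ has a non-constant fibrewise
  holomorphic first integral of class $C^1$, then $M$ is a torus and its
  geodesic flow has a band of invariant tori as in Theorem \ref{tori}. In
  particular $\mathcal A(Z)=\C$ for every smooth metric on a closed
  oriented surface of genus $\ne1$.
\end{theorem}
\begin{proof}
  Let $h$ be such an integral. By Proposition \ref{schwarz} the function
  $h-h_0$ satisfies the hypotheses of Theorem \ref{tori}.
\end{proof}

The \emph{density} and the \emph{current} of a function $u$ on $SM$ are the
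averages of $u(v)$ and of $u(v)\,v$ over the fibres. They do not depend on
an orientation. On an oriented surface the density is $u_0$, and the current
vanishes if and only if $u_1=u_{-1}=0$.

\begin{corollary}\label{determined}
  Let $M$ be a closed Riemannian surface, orientable or not, with
  $\chi(M)\ne0$. Two first integrals of class $C^2$ with the same density
  and the same current are equal.
\end{corollary}
\begin{proof}
  Passing to the orientable double cover if necessary, we may assume that
  $M$ is oriented. The difference $u$ of the two integrals has
  $u_0=u_{\pm1}=0$. By Lemma \ref{truncation} the function $u^+$ is a
  fibrewise holomorphic first integral of class $C^1$. Its fibre average is
  zero, so $u^+=0$ by Theorem \ref{main}. The same argument applied to
  $\bar u$ shows that the modes of degree $\le-2$ vanish.
\end{proof}

Since the current of a reversible function is zero, we obtain:

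\begin{corollary}\label{measures}
  On a closed Riemannian surface with $\chi(M)\neq0$, a reversible
  invariant measure of the form $u\,m$ with $u\in C^2(SM)$ is determined,
  among such measures, by its projection to $M$. In particular, $m$ is the
  only one that projects to the normalized area.
\end{corollary}

\section{Equidistribution in the surface}

Now we consider first integrals with no regularity assumption, namely
indicator functions.

\begin{definition}
  A measurable set $E\subset SM$ is called \emph{uniformly spread} if the
  density of its indicator function is constant almost everywhere on $M$.
\end{definition}

The next statement is a consequence of the description of wave front sets
in \cite{BLP}. We include a proof, which uses only the basic properties of
wave front sets (cf.~\cite{Hor}, Chapter 8).

\begin{proposition}\label{smooth}
  Let $h\in L^2(SM)$ be a fibrewise holomorphic first integral. If the
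  geodesic with initial velocity $v$ has a pair of conjugate points, then
  $h$ agrees almost everywhere with a smooth function near $v$.
\end{proposition}
\begin{proof}
  First we show that $\xi(V)\ge0$ for every $\xi\in\WF(h)$. In local
  coordinates $(x,\theta)$ we have $h=\sum_{k\ge0}c_k(x)e^{ik\theta}$, where
  the functions $c_k$ are uniformly bounded in $L^1$ on compact sets. For
  smooth cut-off functions $\beta_1(x)$ and $\beta_2(\theta)$ the Fourier
  transform of $\beta_1\beta_2h$ is
  \[
    \sum_{k\ge0}\widehat{\beta_1c_k}(p)\,\widehat{\beta_2}(\tau-k).
  \]
  For $\tau<0$ and any $N$ its modulus is at most
  \[
    C_N\sum_{k\ge0}(1+|\tau|+k)^{-N-2}\le C'_N(1+|\tau|)^{-N},
  \]
  uniformly in $p$. Thus it decays rapidly in every cone
  $\{\tau\le-\delta|p|\}$, $\delta>0$, which proves the claim.

  Suppose now that $\xi\in\WF(h)$ is a non-zero covector at $v$. Since
  $Xh=0$, we have $\xi(X)=0$. Since $h\circ\varphi_t=h$, we have
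  $\xi_t\in\WF(h)$ for every $t$. By Lemma \ref{covector} the function
  $\xi_t(V)$ is a non-zero real solution of (\ref{jacobi}), and by the
  claim it is non-negative. This contradicts the existence of conjugate
  points. Hence $\WF(h)$ contains no covector at $v$.
\end{proof}

We will also use the following theorem of Ya. B. Pesin
(cf.~\cite{Pes}, \cite{BaPe}): if the geodesic flow of a closed surface has
positive entropy with respect to $m$, then there is an invariant set of
positive measure on which the flow is ergodic.

\begin{theorem}\label{sets}
  Let $M$ be a closed Riemannian surface, orientable or not. Assume that
  there is a reversible, invariant, uniformly spread set $E\subset SM$ with
  $0<m(E)<1$. Then $M$ has no conjugate points, and its geodesic flow has
  zero entropy with respect to $m$.
\end{theorem}
\begin{proof}
  The hypothesis lifts to the orientable double cover and the conclusions
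  descend from it, so we may assume that $M$ is oriented. Put
  $\alpha=m(E)$ and $u=\mathbf 1_E-\alpha$. Then $u$ is a real first
  integral with $u_0=u_{\pm1}=0$. By Lemma \ref{truncation} the function
  $h=2u^+$ is a fibrewise holomorphic first integral, and
  \begin{equation}\label{values}
    h_0=0,\qquad \Re h=u\in\{1-\alpha,\,-\alpha\}\quad
    \text{almost everywhere.}
  \end{equation}

  Suppose that the geodesic with initial velocity $v$ has conjugate points.
  Let $O$ be the open set of points near which $h$ agrees almost everywhere
  with a smooth function, and use the smooth representative of $h$ on $O$.
  The set $O$ is invariant, $h$ is constant along the orbits in $O$, and
  $v\in O$ by Proposition \ref{smooth}. By (\ref{values}) the function
  $\Re h$ is locally constant on $O$. Replacing $E$ by its complement if
  necessary, we may assume that $v$ belongs to the open invariant set
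  \[
    O_+=\{w\in O;\ \Re h(w)=1-\alpha\}.
  \]
  We claim that
  \begin{equation}\label{positive}
    \Im Vh\ge\frac{1-\alpha}2\qquad\text{on}\quad O_+ .
  \end{equation}
  For almost every $x\in M$ the restriction of $h$ to the fibre over $x$ is
  square integrable, has no modes of degree $\le0$, has real part at most
  $1-\alpha$, and agrees almost everywhere with the smooth representative
  on the part of the fibre lying in $O$. Let $w\in O_+$ lie over such a
  point, and let $f=f_w$. The boundary values of $f$ are smooth on an arc
  around $\zeta=1$. Hence $f$ extends smoothly up to this arc, and
  $Vh(w)=if'(1)$. The harmonic function $q=1-\alpha-\Re f$ is non-negative
  in the disc, with $q(0)=1-\alpha$ and $q(1)=0$. Harnack's inequality
  gives $q(r)\ge(1-\alpha)\frac{1-r}{1+r}$, and therefore
  \[
    \Im Vh(w)=\Re f'(1)=\lim_{r\to1}\frac{q(r)}{1-r}\ge\frac{1-\alpha}{2}.
  \]
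  Such points $w$ are dense in $O_+$, so (\ref{positive}) follows by
  continuity. By Lemma \ref{covector} the function
  $t\mapsto\Im Vh(\varphi_tv)$ is then a positive solution of
  (\ref{jacobi}). This contradicts the choice of $v$, hence $M$ has no
  conjugate points.

  Suppose next that the entropy is positive. By Pesin's theorem $h$ equals
  a constant $c$ on a set of positive measure, and $\Re c\ne0$ by
  (\ref{values}). By Fubini's theorem, for a set of points $x\in M$ of
  positive area we have $h=c$ on a subset of positive length of the fibre
  over $x$. A function of the Hardy space $H^2$ is determined by its
  boundary values on any set of positive length (cf.~\cite{Dur}, Theorem
  2.2). Hence $h=c$ almost everywhere on almost all of these fibres, in
  contradiction with $h_0=0$.
\end{proof}

We say that the geodesic with initial velocity $v$ is
\emph{equidistributed in $M$} if for every continuous function $f$ on $M$
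\begin{equation}\label{equi}
  \lim_{T\to\infty}\frac1T\int_0^Tf(\pi\varphi_tv)\,dt=\int_{SM}f\circ\pi\,dm .
\end{equation}
The geodesic flow is called \emph{ergodic up to reversal} if every
reversible invariant set has measure $0$ or $1$. The results of this section
lead to the following criterion.

\begin{theorem}\label{ergodic}
  Let $M$ be a closed Riemannian surface, orientable or not, which has
  conjugate points or positive entropy with respect to $m$. Then almost
  every geodesic is equidistributed in $M$ if and only if the geodesic flow
  is ergodic up to reversal. In particular this equivalence holds for every
  metric on the sphere or the projective plane, and for every non-flat
  metric on the torus or the Klein bottle.
\end{theorem}
\begin{proof}
  Assume (\ref{equi}) for almost every $v$, and let $E$ be a reversible
  invariant set. By invariance and dominated convergence
  \[
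    \int_Ef\circ\pi\,dm
    =\lim_{T\to\infty}\int_E\frac1T\int_0^Tf(\pi\varphi_tv)\,dt\,dm(v)
    =m(E)\int_{SM}f\circ\pi\,dm
  \]
  for every continuous $f$. Thus $E$ is uniformly spread, and Theorem
  \ref{sets} gives $m(E)\in\{0,1\}$.

  Conversely, by Birkhoff's theorem the forward and backward time averages
  of $f\circ\pi$ exist and agree almost everywhere. Hence they define a
  reversible first integral, which is constant if the flow is ergodic up to
  reversal. Letting $f$ run through a countable dense subset of $C(M)$ we
  obtain (\ref{equi}) for almost every $v$.

  The last assertion follows from the theorem of E. Hopf \cite{Hop} that a
  closed surface with $\chi(M)\ge0$ and without conjugate points is flat.
\end{proof}

\section{Appendix: Tori with infinitely many fibrewise holomorphic first
  integrals}

Let $M=\R^2/\Z^2$ carry a Liouville metric
\[
  \big(a(x)+b(y)\big)\,(dx^2+dy^2),
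\]
where $a$ and $b$ are smooth positive $1$-periodic functions. If $\theta$ is
the angle between $v$ and the $x$-axis, then the momenta are
$p_x=\sqrt{a+b}\,\cos\theta$ and $p_y=\sqrt{a+b}\,\sin\theta$. The classical
quadratic first integral is
\[
  F=p_x^2-a=b-p_y^2=\frac{b-a}2+\frac{a+b}2\cos2\theta .
\]
On each fibre $F$ takes all values in $[-a(x),b(y)]$, and this interval
contains $J=(-\min a,\ \min b)$. On the open invariant set $\{F\in J\}$ both
momenta are non-zero. Hence $\sigma=\operatorname{sign}\sin2\theta$ is
locally constant on this set and is constant along its orbits.

For a real function $\beta\in C^\infty_c(J)$ we put
\[
  \Phi(z)=\int_\R\frac{\beta(s)}{s-z}\,ds,\qquad
  Q(c)=\mathrm{p.v.}\!\int_\R\frac{\beta(s)}{s-c}\,ds .
\]
The function $\Phi$ is bounded and holomorphic off the support of $\beta$,
and it vanishes at infinity. The function $Q$ is smooth on $\R$, and
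$\Phi(c\pm i0)=Q(c)\pm i\pi\beta(c)$.

\begin{proposition}\label{liouville}
  For every $\beta$ the function
  \[
    h^\beta=Q(F)-i\pi\sigma\beta(F)
  \]
  is a smooth, reversible, fibrewise holomorphic first integral with zero
  density. The linear map $\beta\mapsto h^\beta$ is injective.
\end{proposition}
\begin{proof}
  The support of $\beta(F)$ is a compact subset of $\{F\in J\}$. Hence
  $h^\beta$ is a smooth first integral, and it is unchanged by
  $\theta\mapsto\theta+\pi$. On a fixed fibre, $F$ is the restriction to
  $\zeta=e^{i\theta}$ of
  \[
    G(\zeta)=\frac{b-a}2+\frac{a+b}4\,(\zeta^2+\zeta^{-2}).
  \]
  For $0<|\zeta|<1$ the value $G(\zeta)$ lies outside $[-a,b]$. Thus
  $\Phi\circ G$ is a bounded holomorphic function in the disc, and it
  vanishes at $\zeta=0$. For $0<r<1$ we have
  \[
    \Im G(re^{i\theta})=\frac{a+b}4\,(r^2-r^{-2})\sin2\theta ,
  \]
  which has the sign $-\sigma$. Hence the radial limit of $\Phi\circ G$
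  equals $h^\beta$ whenever $\sin2\theta\ne0$. It follows that $h^\beta$
  has no modes of degree $\le0$. Finally $|\Im h^\beta|=\pi|\beta(F)|$, so
  $h^\beta=0$ only if $\beta=0$.
\end{proof}

\begin{corollary}
  For every Liouville torus the algebra $\mathcal A(Z)$ is infinite
  dimensional. For $\beta\neq0$ with $|\beta|<1$, the measure
  $(1+\sigma\beta(F))\,m$ is a smooth reversible invariant probability
  measure, different from $m$, which projects to the normalized area. Hence
  the assumption $\chi(M)\ne0$ cannot be omitted from Corollaries
  \ref{determined} and \ref{measures}.
\end{corollary}

\begin{remark}
  Reversibility cannot be omitted from Theorem \ref{sets}. If $b$ is
  constant and $a$ is not, then the metric is not flat, so it has conjugate
  points. But the set $\{p_y>0\}$ is invariant and uniformly spread, and it
  has measure $\frac12$.
\end{remark}

Theorem \ref{ergodic} does not cover surfaces of negative Euler
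characteristic that have neither conjugate points nor positive entropy with
respect to $m$. The function $e^h$, with $h$ as in the proof of Theorem
\ref{sets}, is a bounded fibrewise holomorphic first integral. So this case
would be settled by a positive answer to a question that we leave open:
{\it Is every bounded fibrewise holomorphic first integral on a closed
surface of genus at least two constant?}

\end{document}
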